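\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lL}{\mathscr{L}}
\newcommand{\wJ}{\widehat{J}}
\newcommand{\wO}{\widehat{\mathcal{O}}}
\newcommand{\rv}[1]{\overrightarrow{#1}}
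\newcommand{\lv}[1]{\overleftarrow{#1}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Lie's third theorem for algebraic Lie algebroids]{Lie's third theorem for algebraic Lie algebroids:\\ purity and the integration of Lie-Rinehart algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Lie algebroid on a normal variety in characteristic zero. To an integration of $L$ over a dense open subset we attach a \emph{defect} along each prime divisor. We prove that these defects are the only obstruction to extending it to a smooth algebraic groupoid over the whole variety. In particular, there is never an obstruction to algebraic integrability in codimension two or more. We deduce that the Lie-Rinehart algebra of a finitely generated commutative Hopf algebroid over a normal base, flat or not, comes from a smooth groupoid as soon as it is projective. Over smooth curves and surfaces we characterize the Lie-Rinehart algebras that arise in this way. This answers, for such bases and for finitely generated Hopf algebroids, a question of Ardizzoni, El Kaoutit and Saracco. As a further application, every algebraically integrable foliation with locally free tangent sheaf is the Lie algebroid of a smooth algebraic groupoid, whatever its singularities.
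\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
This introduction recalls the integration problem and what is known about it, states the four main theorems, and fixes the notation together with the results quoted from the literature.

\subsection{Motivation and overview}
Ardizzoni, El Kaoutit and Saracco \cite{AES} attach to each commutative Hopf algebroid $(A,\cH)$ the Lie-Rinehart algebra $\lL(\cH)=\Der^s_\K(\cH,A_\varepsilon)$, and they construct an adjoint to this functor. They leave open the question that motivates the construction \cite[\S1.2 and Remark 6.5]{AES}: which Lie-Rinehart algebras $(A,L)$, with $L$ finitely generated and projective, are of the form $\lL(\cH)$? Geometrically, this asks for Lie's third theorem for Lie algebroids on algebraic varieties.

In differential geometry the answer is the theorem of Crainic and Fernandes \cite{CF}, which also settles the holomorphic case \cite{LSX}. Before it, Debord \cite{Debord} had shown that a Lie algebroid with generically injective anchor is always integrable. Formal integration is unobstructed, even for derived foliations \cite{Kapranov,BMN}. None of this decides whether an \emph{algebraic} groupoid exists. Over a point one meets non-algebraic Lie algebras, and for foliations one meets transcendental leaves. So a condition at the generic point is unavoidable. The issue is what else is needed over the rest of the base, where orbits and isotropy groups degenerate.

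The algebraic results known to us concern special situations. Ghosh and Paul \cite{GP} identify the integrable transitive Lie algebroids with Atiyah algebroids. Bl\'azquez-Sanz and Casale \cite{BC}, and later Arenas Tirado with them \cite{ABC}, give Galois-theoretic criteria for transitive parallelisms and pseudogroups, up to birational equivalence. To\"en and Vezzosi \cite{TV} integrate certain derived foliations that have a compact leaf with finite holonomy. Gualtieri and Li \cite{GL} construct groupoids degenerating along a smooth hypersurface by blowing up. For groups over bases of higher dimension, there are extension theorems in the reductive case by Vasiu \cite{Vasiu}, for Bruhat-Tits group schemes by Balaji and Pandey \cite{BP}, and for Lagrangian fibrations by Kim \cite{Kim}.

Here we treat arbitrary Lie algebroids on arbitrary normal varieties. We find that, beyond the generic point, all obstructions are carried by finitely many divisors.

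\subsection{Statement of the main results}
Let $\K$ be an algebraically closed field of characteristic zero and $X$ a normal variety over $\K$, with function field $K$. Let $L$ be a Lie algebroid on $X$, locally free of rank $r$, with anchor $\rho$. An \emph{algebraic groupoid} over $X$ is a groupoid $G\rightrightarrows X$ in algebraic spaces of finite type whose source $s$ and target $t$ are smooth. As in differential geometry, $G$ need not be separated. We call $L$ \emph{integrable} if $L\cong\Lie(G)$ for such a $G$. In that case $L$ is the relative tangent bundle of the smooth morphism from $X$ to the algebraic stack $[X/G]$.

A \emph{generic integration} of $L$ is an irreducible algebraic groupoid $\Gamma$ integrating $L$ over some dense open subset. Taylor expansion along the unit section embeds its function field $F$ in $\Frac K[[z_1,\dots,z_r]]$. A \emph{model} of $\Gamma$ over an open subset $U$ is an irreducible integration of $L|_U$ with the same field $F$.

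Let $D$ be a prime divisor with generic point $x$ and uniformizer $\pi$. Let $v$ be the $\pi$-adic valuation of $\wO_{X,x}[[z]]$, and let $\xi_1,\dots,\xi_r$ be a basis of $L_x$. If $F\subset\Frac\wO_{X,x}[[z]]$, the \emph{defect} of $\Gamma$ along $D$ is
\[
\delta_D(\Gamma)=\min\Big\{v\big(\det(\rv{\xi_i}f_j)\big)\ \Big|\ f_1,\dots,f_r\in F,\ v(f_j)\geq0\Big\},
\]
where $\rv{\xi_i}$ is the right-invariant vector field of $\xi_i$. Otherwise $\delta_D(\Gamma)=\infty$. A finite defect is positive exactly when some algebraically independent functions on $\Gamma$ stay algebraically independent modulo $\pi$ but become functionally dependent, like $z$ and $e^z$ (Lemma \ref{lem:defect}).

\begin{mainthm}\label{thm:A}
Let $\Gamma$ be a generic integration of $L$. Then $\delta_D(\Gamma)=0$ for all but finitely many $D$, and $\Gamma$ has a model over an open subset $U$ if and only if $\delta_D(\Gamma)=0$ for every prime divisor $D$ meeting $U$. Consequently, $L$ is integrable if and only if it has a generic integration all of whose defects vanish.
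\end{mainthm}

The defect cannot be read off from the orbits and their isotropy groups. Example \ref{ex:log} is integrable over $D$ and over $X\setminus D$, but not over $X$. In higher codimension, by contrast, there is nothing to check.

\begin{mainthm}[Purity]\label{thm:B}
Let $U\subset X$ be an open subset whose complement has codimension at least two.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L$ is integrable if and only if $L|_U$ is integrable.
\item A separated algebraic groupoid over $U$ with connected source fibres extends to an algebraic groupoid over $X$ if and only if its Lie algebroid extends to a vector bundle on $X$. On a smooth surface this is always the case.
\item Suppose that the generic fibre of $\ker\rho$ has trivial centre. Then $L$ is integrable if and only if it is integrable over a Zariski neighbourhood of each point of codimension at most one.
\end{enumerate}
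\end{mainthm}

Part (ii) includes smooth separated group spaces with connected fibres of any kind. We next return to the question of \cite{AES}. A generic integration is called \emph{affine} if it and its base are affine schemes.

\begin{mainthm}\label{thm:C}
Let $X=\Spec A$ be normal and let $(A,L)$ be a Lie-Rinehart algebra with $L$ finitely generated and projective.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose $L\cong\lL(\cH)$ for a commutative Hopf algebroid $(A,\cH)$ with $\cH$ a finitely generated algebra. Then $L$ has an affine generic integration all of whose defects vanish. Moreover, there are an algebraic groupoid $G$ integrating $L$ and a morphism of groupoids $G\to\Spec\cH$ inducing the given isomorphism.
\item Suppose that $A$ is regular of dimension at most two. Then $L\cong\lL(\cH)$ for some finitely generated $\cH$ if and only if $L$ has an affine generic integration all of whose defects vanish.
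\end{enumerate}
\end{mainthm}

No flatness is assumed in (i), so it is a smoothening theorem over bases of any dimension. For regular $A$ of any dimension, Proposition \ref{prop:linear} characterizes the Lie-Rinehart algebras of \emph{linear} Hopf algebroids. Finite generation cannot be omitted (Example \ref{ex:infinite}).

Our last result is an algebraic counterpart of Debord's theorem. A foliation is \emph{algebraically integrable} if it is generically the relative tangent sheaf of a dominant rational map.

\begin{mainthm}\label{thm:D}
Suppose that $\rho$ is injective as a map of sheaves, and let $\cF\subset T_X$ be the saturation of $L$. Let $D_1,\dots,D_l$ be the divisorial components of the support of $\cF/L$. Assume that, at the generic point of each $D_i$, the sheaf $\cF/L$ is annihilated by the ideal of $D_i$. Then $L$ is tangent to each $D_i$. It is integrable if and only if $\cF$ and the foliations induced by $L$ on $D_1,\dots,D_l$ are algebraically integrable. In particular, the following are Lie algebroids of algebraic groupoids:
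\begin{enumerate}[label=\textup{(\roman*)}]
\item every algebraically integrable foliation with locally free tangent sheaf on a normal variety;
\item the sheaf $T_X(-\log D)$ of every free divisor $D$ in a smooth variety.
\end{enumerate}
\end{mainthm}

The proof of Theorem \ref{thm:A} has two parts. In \S\ref{sec:model} we glue all local models of $\Gamma$ into a groupoid over an open subset $X^\circ$. We borrow the notion of bisubmersion from Androulidakis and Skandalis \cite{AS}. The gluing is inspired by Debord's construction and by the theory of birational group laws and N\'eron models \cite{BLR}; Lemma \ref{lem:defect} is a form of N\'eron's smoothening. In \S\ref{sec:purity} we determine $X^\circ$. At a point of codimension at least two, a theorem of Faltings extends the rational functions of $\Gamma$ to the formal groupoid of $L$. The Maurer-Cartan forms then extend as algebraic K\"ahler differentials, and Popescu's theorem makes the result descend to a scheme of finite type.

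Two questions are not settled here. We do not decide when a generic integration exists. This is a problem about function fields, and it contains that of recognizing algebraically integrable foliations. We also do not know whether Theorem \ref{thm:C}(ii) holds in dimension three or more.

\subsection{Notation and quoted results}\label{ssec:notation}
Varieties are integral and separated. Algebraic spaces are quasi-separated and locally of finite type over $\K$. Each point of such a space has an affine \'etale neighbourhood with the same residue field, on which henselian and complete local rings are computed. For a smooth morphism $s\colon W\to X$ we write $T_s$ for the relative tangent bundle. A space smooth over $X$ is normal, so its connected components are irreducible. We write $\xi(a)$ for $\rho(\xi)(a)$.

We shall use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:popescu} A regular homomorphism of Noetherian rings is a filtered colimit of smooth algebras \cite{Popescu}, \cite[Tag 07GC]{Stacks}.
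\item\label{F:hensel} Let $R$ be an excellent normal local domain. Then $\widehat R$ is a normal domain, and the elements of $\widehat R$ that are algebraic over $\Frac R$ form the henselization $R^h$ \cite[7.8.3 and \S18.9]{EGA}.
\item\label{F:faltings} Let $R$ be a complete Noetherian local domain containing a field, and let $I$ be an ideal generated by at most $\dim R-2$ elements. Then every meromorphic function on the formal completion of the punctured spectrum of $R$ along $V(I)$ comes from $\Frac R$ \cite{Faltings}.
\item\label{F:bhatt} If $G$ is a quasi-compact and quasi-separated algebraic space and $R$ is an $I$-adically complete ring, then $G(R)=\varprojlim G(R/I^m)$ \cite[Theorem 1.1]{Bhatt}.
\end{enumerate}

\section{Algebraic groupoids, jets and the defect: definitions and first properties}\label{sec:defs}
In this section we compare an algebraic groupoid with the formal groupoid of its Lie algebroid, and we explain how the defect is computed.

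\subsection{Algebraic groupoids}
We denote the unit, inverse and multiplication of $G$ by $e$, $\iota$ and $m$. The product $gh$ is defined when $s(g)=t(h)$. A local section $\xi$ of $L=\Lie(G)=e^*T_s$ gives a right-invariant vector field $\rv\xi$ in $T_s$ and a left-invariant vector field $\lv\xi=\iota_*\rv\xi$ in $T_t$. They satisfy $\rv\xi(t^*a)=t^*\xi(a)$ and $\lv\xi(s^*a)=s^*\xi(a)$. The \emph{Maurer-Cartan forms} are the isomorphisms
\[
\theta\colon T_s\longrightarrow t^*L,\quad \rv\xi\longmapsto t^*\xi,\qquad\qquad \theta'\colon T_t\longrightarrow s^*L,\quad\lv\xi\longmapsto s^*\xi .
\]
On the space of composable pairs one has
\begin{equation}\label{eq:dm}
dm(\rv\xi,0)=\rv\xi,\qquad dm(\lv\xi,\rv\xi)=0.
\end{equation}
We say that $G$ is \emph{source-connected} if the fibres of $s$ are connected.

\begin{lemma}\label{lem:connected}
Let $\cG\rightrightarrows X$ be a groupoid in algebraic spaces with smooth source and target, not necessarily of finite type. Let $G$ be the union of the connected components of the source fibres that meet the unit section. Then $G$ is an irreducible open subgroupoid of finite type. For every open $N$ with $e(X)\subset N\subset G$, the morphism
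\begin{equation}\label{eq:division}
N\times_{t,t}N\longrightarrow G,\qquad (g,g')\longmapsto g^{-1}g'
\end{equation}
is smooth and surjective.
\end{lemma}

\begin{proof}
Right translations are isomorphisms between source fibres, so $G$ is stable under products and inverses. \'Etale locally on $X$, the section $e$ lifts to a scheme \'etale over $\cG$. In such a scheme the union of the components of the fibres that meet the section is open \cite[15.6.5]{EGA}. Taking images, we obtain a quasi-compact open $N\subset\cG$ with $e(X)\subset N\subset G$.

Let $N$ be any open subset between $e(X)$ and $G$, and let $g$ be a geometric point of $G$. The sets $(N\cap s^{-1}(t(g)))\,g$ and $N\cap s^{-1}(s(g))$ are nonempty and open in the irreducible fibre of $G$ over $s(g)$, so they meet. Hence $G$ is the image of the smooth morphism \eqref{eq:division}. It is therefore open and quasi-compact. It is irreducible because $X$ and the fibres of the open map $s|_G$ are.
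\end{proof}

\subsection{The algebra of jets}\label{ssec:jets}
Let $\Spec A\subset X$ be an affine open subset on which $L$ has a basis $\xi_1,\dots,\xi_r$. Let $\mathcal U$ be Rinehart's enveloping algebra of $(A,L)$ \cite{Rinehart}, viewed as a left $A$-module. Put $J_A=\Hom_A(\mathcal U,A)$, with the convolution product. This is the algebra of functions on the formal groupoid of $L$ \cite{Kapranov}. Up to a change of side, it is the convolution algebra of \cite{AES}. By the Poincar\'e-Birkhoff-Witt theorem, $f\mapsto\sum_\alpha f(\xi^\alpha)z^\alpha/\alpha!$ is an isomorphism of algebras $J_A\cong A[[z]]$, where $z=(z_1,\dots,z_r)$. The formulas
\begin{equation}\label{eq:jets}
s(a)(u)=a\,u(1),\quad t(a)(u)=u(a),\quad (\rv\xi f)(u)=f(u\xi),\quad(\lv\xi f)(u)=\xi(f(u))-f(\xi u)
\end{equation}
define two algebra maps $s,t\colon A\to J_A$ and two families of derivations. The map $s$ is the inclusion of the constant series. The derivations $\rv\xi$ kill $s(A)$, and the derivations $\lv\xi$ kill $t(A)$. Modulo $(z)$ we have
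\begin{equation}\label{eq:modz}
t(a)\equiv a,\qquad \rv{\xi_i}z_j\equiv\delta_{ij},\qquad\lv{\xi_i}z_j\equiv-\delta_{ij}.
\end{equation}

For a point $x\in\Spec A$ with prime ideal $\fk p$, let $\wJ_x=\wO_{X,x}[[z]]$ be the completion of $J_A$ at $(\fk p,z)$. It is a normal domain, and it does not depend on the choices made. At the generic point it is $K[[z]]$. We compare $\wJ_x$ and $K[[z]]$ inside $(\Frac\wO_{X,x})[[z]]$. The derivations \eqref{eq:jets} extend compatibly to all these rings.

By \eqref{eq:modz}, the map $\sum a_\alpha z^\alpha\mapsto\sum t(a_\alpha)z^\alpha$ is an automorphism of $J_A$. It extends to $\wJ_x$ and carries $s$ to $t$. Since $A$ is excellent, \emph{both $s$ and $t$ are regular homomorphisms $A\to\wJ_x$}.

\begin{lemma}\label{lem:taylor}
Let $G$ be an irreducible integration of $L$ over an open subset containing $\Spec A$. There is a canonical flat morphism $\Spec J_A\to G$, compatible with $s$, $t$, $\rv\xi$ and $\lv\xi$, which identifies $\wJ_x$ with $\wO_{G,e(x)}$ for each $x\in\Spec A$. In particular, the function field of $G$ is a subfield $F_G$ of $\Frac J_A\subset\Frac K[[z]]$.
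\end{lemma}

\begin{proof}
Extend $\xi\mapsto\rv\xi$ and $a\mapsto t^*a$ to an action $u\mapsto\rv u$ of $\mathcal U$. For a function $f$ defined \'etale locally along the unit section, put
\begin{equation}\label{eq:tau}
\tau(f)(u)=e^*(\rv uf).
\end{equation}
By the Leibniz rule $\tau$ is multiplicative. On the graded algebras defined by the unit section and by $(z)$, it induces the identity of $\Sym L^*$. So it identifies the formal neighbourhood of the unit section with $\operatorname{Spf}J_A$.

Compatibility with $s$, $t$ and $\rv\xi$ is clear. Compatibility with $\lv\xi$ follows because $\lv\xi$ commutes with $\rv u$ and $\xi(e^*f)=e^*(\rv\xi f+\lv\xi f)$. By \ref{F:bhatt} we obtain a morphism $\Spec J_A\to G$. It is flat, since every maximal ideal of $J_A$ contains $(z)$. It therefore maps the generic point to the generic point.
\end{proof}

\subsection{Computing the defect}\label{ssec:defect}
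Let $\Gamma$ be a generic integration and $F=F_\Gamma$. Then $F$ contains $s(K)$ and $t(K)$. The $\rv{\xi_i}$ form a basis of $\Der_{s(K)}F$, and the $\lv{\xi_i}$ form a basis of $\Der_{t(K)}F$. For an $r$-tuple $f$ we write $\Jac f=\det(\rv{\xi_i}f_j)$.

Let $x$ be the generic point of a prime divisor $D$. Put $O=\cO_{X,x}$, with uniformizer $\pi$ and residue field $\kappa$. The element $\pi=s(\pi)$ is prime in $\wJ_x$. It defines a valuation $v$ of $\Frac\wJ_x$, with residue field $\Frac\kappa[[z]]$. For a subfield $F'$ of $\Frac\wJ_x$ we put $F'^+=\{f\in F'\mid v(f)\geq0\}$. A change of basis of $L_x$ multiplies $\Jac f$ by a unit of $\wJ_x$, so $\delta_D(\Gamma)$ is well defined.

\begin{lemma}\label{lem:defect}
Suppose that $F\subset\Frac\wJ_x$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are $f_1,\dots,f_r\in F^+$ whose residues are algebraically independent over $\kappa$.
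\item For any such $f$, the ring $F^+$ is a localization of an \'etale $O[f]$-algebra, and $\delta_D(\Gamma)=v(\Jac f)$.
\item If $\Gamma'$ is a generic integration with $F\subset F_{\Gamma'}\subset\Frac\wJ_x$, then $\delta_D(\Gamma')=\delta_D(\Gamma)$.
\item If there are $g_1,\dots,g_r\in\wJ_x$, algebraic over $F$, with $\Jac g$ a unit, then $\delta_D(\Gamma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start with a transcendence basis $f$ of $F$ over $s(K)$ contained in $F^+$. Then $0\leq v(\Jac f)<\infty$. If the residues are dependent, choose $P\in O[T_1,\dots,T_r]$ whose reduction is a nonzero relation of minimal degree. In characteristic zero some $(\partial P/\partial T_j)(f)$ is then a unit of $F^+$. Replace $f_j$ by $P(f)/\pi\in F^+$. This multiplies $\Jac f$ by $(\partial P/\partial T_j)(f)/\pi$, and so lowers $v(\Jac f)$ by one. The process must stop.

For the remaining claims, let $F'\subset\Frac\wJ_x$ be any finite extension of $F$. The valuation ring of $v$ in $K(f)$ is $O[f]_{(\pi)}$. The ring $F'^+$ is a localization of its integral closure in the finite separable extension $F'$. Both rings have uniformizer $\pi$, and the residue extension is separable. Hence $F'^+$ is a localization of an \'etale $O[f]$-algebra, and $df_1,\dots,df_r$ is a basis of $\Omega_{F'^+/O}$. By the chain rule, $\Jac f$ divides $\Jac g$ in $F'^+$ for every $r$-tuple $g$ in $F'^+$. Taking $F'=F$, $F'=F_{\Gamma'}$ and $F'=F(g)$ gives (b), (c) and (d).
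\end{proof}

\section{The universal model of a generic integration}\label{sec:model}
Fix a generic integration $\Gamma\rightrightarrows V$, with function field $F$. In this section we find the largest open subset of $X$ over which $\Gamma$ has a model. The model is obtained as the final object of a category of smooth families of arrows.

\subsection{Bisubmersions and charts}
Let $W$ be an algebraic space with two smooth morphisms $s,t\colon W\to X$. Let $\phi\colon W\dashrightarrow\Gamma$ be a rational map, dominant on each component and compatible with $s$ and $t$. Pulling back the Maurer-Cartan forms of $\Gamma$ gives rational maps of vector bundles
\[
\theta\colon T_s\dashrightarrow t^*L,\qquad\theta'\colon T_t\dashrightarrow s^*L.
\]

\begin{definition}
We call $(W,s,t,\phi)$ a \emph{bisubmersion} if $\theta$ and $\theta'$ are regular and surjective on $W$. We call it a \emph{chart} if they are isomorphisms. A \emph{morphism} of bisubmersions is a morphism of spaces that takes generic points to generic points and is compatible with $\phi$.
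\end{definition}

Any model of $\Gamma$ is a chart. A space smooth over a bisubmersion is a bisubmersion. A morphism from a bisubmersion to a chart commutes with $s$, $t$ and $\theta$, because it does so generically. It is therefore surjective on $T_s$, and hence smooth. In particular, a morphism between charts is \'etale.

On a bisubmersion, both $\ker\theta$ and $\ker\theta'$ equal the sheaf $\cK$ of derivations of $\cO_W$ that kill $F$. Thus $\cK$ is closed under brackets, and it is a subbundle of both $T_s$ and $T_t$.

\begin{lemma}\label{lem:product}
If $W_1$ and $W_2$ are bisubmersions, then so are $(W_1,t,s,\iota\phi_1)$ and $W_1\times_{s,t}W_2$, the latter equipped with $s=s\circ\mathrm{pr}_2$, $t=t\circ\mathrm{pr}_1$ and $\phi=m(\phi_1,\phi_2)$.
\end{lemma}

\begin{proof}
The first claim is clear. Put $W=W_1\times_{s,t}W_2$. The two projections are smooth, so $s$ and $t$ are smooth. Each $\phi_i$ is a smooth morphism on a dense open subset of $W_i$. Hence $\phi$ is a smooth morphism on a dense open subset of $W$.

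Let $\xi_1,\dots,\xi_r$ be a basis of $L$ near the common image in $X$ of the two factors. \'Etale locally, choose $w_i$ in $T_t(W_1)$ with $\theta'(w_i)=s^*\xi_i$, and $w_i'$ in $T_s(W_2)$ with $\theta(w_i')=t^*\xi_i$. The vector fields $w_i$ and $w'_i$ both induce $\rho(\xi_i)$ on the middle copy of $X$, so $(w_i,w_i')$ is a vector field on $W$. There is an exact sequence
\[
0\longrightarrow \mathrm{pr}_1^*T_s(W_1)\longrightarrow T_s(W)\longrightarrow\mathrm{pr}_2^*T_s(W_2)\longrightarrow0 .
\]
Hence $T_s(W)$ is generated by $T_s(W_1)\times0$, by $0\times\cK(W_2)$ and by the $(w_i,w_i')$. By \eqref{eq:dm}, the form $\theta$ of $W$ agrees with that of $W_1$ on the first kind of generator and vanishes on the other two. So it is regular and surjective. The case of $\theta'$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $w$ be a closed point of a bisubmersion $W$, and suppose given finitely many morphisms, possibly none, from $W$ to affine charts. After replacing $W$ by an \'etale neighbourhood of $w$, there is a morphism from $W$ to a connected affine chart through which all the given morphisms factor.
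\end{lemma}

\begin{proof}
We may assume that $W$ is a connected affine scheme. After shrinking it, choose functions $u_1,\dots,u_p$ vanishing at $w$ and a basis $\partial_1,\dots,\partial_p$ of $\cK$ with $\partial_iu_j=\delta_{ij}$. The $\partial_i$ commute, since $\cK$ is closed under brackets. Let $S$ be the subscheme $u=0$. Near $w$ it is integral, and it is smooth over $X$ through both $s$ and $t$. Its relative tangent bundles are complements to $\cK|_S$ in $T_s|_S$ and $T_t|_S$.

Let $C\subset\wO_{W,w}$ be the ring of elements killed by the $\partial_i$. By Taylor's formula, $\wO_{W,w}=C[[u]]$. The projection onto $C\cong\wO_{S,w}$ is
\[
b\longmapsto b_0=\sum_\alpha\frac{(-u)^\alpha}{\alpha!}\,\partial^\alpha b .
\]
Let $f\in F$. The nonzero ideal $\{b\in\cO_{W,w}\mid bf\in\cO_{W,w}\}$ is stable under the $\partial_i$. By Taylor's formula it is not contained in $(u)$. So $f=a/b$ with $b\notin(u)$. From $\partial^\alpha a=f\,\partial^\alpha b$ we get $f=a_0/b_0$.

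This shows two things. First, $\phi$ is defined at the generic point of $S$ and maps it to the generic point of $\Gamma$, so that $S$ is a chart near $w$. Second, the resulting finite extension $F\subset\K(S)\subset\Frac C$ is compatible with the inclusion of $F$ in $\Frac\wO_{W,w}$.

Now let $C'$ be the ring of elements of $\wO_{W,w}$ that are algebraic over $F$. They are killed by the $\partial_i$, so $C'\subset C$. Applying \ref{F:hensel} to $S$ and to $W$ gives
\[
\cO^h_{S,w}=C'\subset\cO^h_{W,w}.
\]
Functions pulled back from a chart belong to $C'$. Replace $S$ by a connected affine \'etale neighbourhood of $w$ whose coordinate ring contains the images of the finitely many given coordinate rings. Then replace $W$ by a connected affine \'etale neighbourhood whose coordinate ring contains that of $S$.
\end{proof}

\subsection{Gluing the charts}

\begin{proposition}\label{prop:final}
The category of bisubmersions has a final object $\cG$. It is an irreducible chart with function field $F$.
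\end{proposition}

\begin{proof}
Let $(Y_i)$ be a set of representatives of the connected affine charts, and put $Y=\coprod Y_i$. The finite reduced $F$-scheme $\Spec(\K(Y_i)\otimes_F\K(Y_j))$ embeds in $Y_i\times Y_j$. Let $N_{ij}$ be the normalization of the closure of its image. Let $R_{ij}\subset N_{ij}$ be the dense open subset on which both projections are \'etale. Put $R=\coprod R_{ij}$, with projections $p_1,p_2\colon R\to Y$. We claim:
\begin{itemize}
\item[$(*)$] If a scheme $S$ is a chart and $a\colon S\to Y_i$, $b\colon S\to Y_j$ are morphisms of charts, then $(a,b)$ lifts uniquely to $R_{ij}$.
\end{itemize}
Indeed, $S$ is normal and its generic points map to generic points of the closure. So there is a unique lift $c\colon S\to N_{ij}$. At a closed point $y$ of $S$, the composite
\[
\cO^h_{Y_i,a(y)}\longrightarrow\cO^h_{N_{ij},c(y)}\longrightarrow\cO^h_{S,y}
\]
is an isomorphism. The second map is then a surjection between domains of the same dimension. Hence both maps are isomorphisms, and $p_1$ is \'etale at $c(y)$. The same holds for $p_2$, which proves $(*)$.

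By $(*)$, $R\rightrightarrows Y$ is an \'etale groupoid. We show that it is an equivalence relation. As $R\to Y\times Y$ is unramified, it suffices to show that the stabilizer of each closed point $y\in Y$ is trivial.

This stabilizer is a finite group, and it acts on $\cO^h_{Y,y}$ fixing $F$. An element $\sigma$ therefore fixes $s^*\cO_X$. It also commutes with the vector fields $\rv{\xi_i}$, because these extend uniquely from $F$ to any algebraic extension. The $\rv{\xi_i}$ form a basis of $T_s$ at $y$. So $\sigma$ acts trivially on both ends of the exact sequence
\[
\fk m_{s(y)}/\fk m_{s(y)}^2\longrightarrow\fk m_y/\fk m_y^2\longrightarrow T_s^*\otimes\K(y)\longrightarrow0 .
\]
Thus $\sigma$ is unipotent on each $\cO_{Y,y}/\fk m_y^l$. Having finite order in characteristic zero, it acts as the identity. This means that $p_1=p_2$ near $\sigma\in R$. By the uniqueness in $(*)$, $\sigma$ is the unit.

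Therefore $\cG=Y/R$ is an algebraic space \cite[Tag 02WW]{Stacks}. It is quasi-separated because the $R_{ij}$ are of finite type. The quotient of the generic points of $Y$ by $R$ is $\Spec F$. So $\cG$ is irreducible with function field $F$. The maps $s$ and $t$ descend, since they are generically $R$-invariant and $X$ is separated. Hence $\cG$ is a chart.

Let $W$ be a bisubmersion. Two morphisms $W\to\cG$ lift, \'etale locally, to morphisms to some $Y_i$ and $Y_j$. By Lemma \ref{lem:slice} these factor locally through a common chart. By $(*)$ the two morphisms to $\cG$ then coincide. The same lemma shows that a morphism $W\to\cG$ exists \'etale locally. By uniqueness the local morphisms glue.
\end{proof}

\subsection{The groupoid structure}
Put $X^\circ=s(\cG)$. By Proposition \ref{prop:final}, this open set is the union of the images $s(W)$ of all bisubmersions. By Lemma \ref{lem:product} it also equals $t(\cG)$.

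\begin{theorem}\label{thm:model}
The space $\cG$ is a groupoid over $X^\circ$, and the canonical map $\Gamma\to\cG$ is an \'etale morphism of groupoids. The source-connected part $G$ of $\cG$ is a model of $\Gamma$ over $X^\circ$. Moreover, $\Gamma$ has a model over $U$ if and only if $U\subset X^\circ$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:product} and Proposition \ref{prop:final} give morphisms $m\colon\cG\times_{s,t}\cG\to\cG$ and $\iota\colon\cG\to\cG$. They extend the rational maps defined by $\Gamma$, and they behave as required with respect to $s$ and $t$. We claim that
\[
(gh)l=g(hl),\qquad\iota(\iota(g))=g,\qquad\iota(g)(gh)=h,\qquad(hg)\iota(g)=h .
\]
In each case the two sides agree generically with one dominant rational map to $\Gamma$, and this map makes their domain a bisubmersion. For the last two identities, the structure is the one induced by the smooth projection onto $h$. So the identities follow from the uniqueness in Proposition \ref{prop:final}.

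For a point $g$ with values in a scheme, put $e_g=\iota(g)g$. The identities give $e_gh=h$ and $he_g=h$ whenever these products are defined. If $s(g)=s(g')$, it follows that $e_g=e_ge_{g'}=e_{g'}$. Hence $g\mapsto e_g$ descends along the smooth surjection $s$ to a unit section $e\colon X^\circ\to\cG$, and $\cG$ is a groupoid.

The morphism of charts $\Gamma\to\cG$ is \'etale. It is multiplicative, again by uniqueness. The isomorphism of vector bundles $e^*\theta\colon\Lie(\cG)\to L|_{X^\circ}$ restricts over $V$ to the given identification for $\Gamma$. So it preserves the bracket and the anchor. By Lemma \ref{lem:connected}, $G$ is an irreducible algebraic groupoid. Since $\Gamma\to\cG$ is \'etale and birational and induces the identity of $L|_V$, we have $F_G=F$.

If $U\subset X^\circ$, then $G|_U$ is a model over $U$. Conversely, a model over $U$ is a chart whose source map has image $U$.
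\end{proof}

\section{Integration in codimension one and purity}\label{sec:purity}
We keep the notation of \S\ref{sec:model}. We first determine the points of codimension one of $X^\circ$, and then show that they determine $X^\circ$.

\subsection{Points of codimension one}

\begin{proposition}\label{prop:codim1}
The generic point $x$ of a prime divisor $D$ lies in $X^\circ$ if and only if $\delta_D(\Gamma)=0$.
\end{proposition}

\begin{proof}
Suppose $x\in X^\circ$. By Lemma \ref{lem:taylor}, $F\subset\Frac\wJ_x$. Relative coordinates for $s$ on an \'etale neighbourhood of $e(x)$ in $G$ are elements of $\wJ_x$, algebraic over $F$, with unit Jacobian. Lemma \ref{lem:defect}(d) gives $\delta_D(\Gamma)=0$.

Conversely, suppose $\delta_D(\Gamma)=0$. Since $X$ is smooth at $x$, we can choose a neighbourhood $\Spec A$ of $x$ with \'etale coordinates $a_1,\dots,a_n$, on which $L$ is free. Take $f$ as in Lemma \ref{lem:defect}(a), so that $v(\Jac f)=0$. By part (b) of that lemma, $F^+=\cO_{Y,y}$ for a point $y$ of an integral scheme $Y$ such that $(s,f)\colon Y\to\Spec A\times\mathbb A^r$ is \'etale and $s(y)=x$. As $t(A)\subset F\cap\wJ_x\subset F^+$, we may assume that $t$ is a morphism $Y\to\Spec A$.

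The module $\mathcal T=\Der_\K(\wJ_x)$ is free on the $\partial/\partial a_i$ and the $\partial/\partial z_j$. By \eqref{eq:modz}, the differentials of $(s(a),z)$ form a basis of $\mathcal T^*$, and so do those of $(t(a),z)$. For the same reason, the $\rv{\xi_i}$ are a basis of the derivations killing $s(A)$, and the $\lv{\xi_i}$ are a basis of those killing $t(A)$.

Let $\Lambda=(\wJ_x)_{(\pi)}$, which is faithfully flat over $F^+$. Restriction of derivations gives a map
\[
\mathcal T\otimes\Lambda\longrightarrow\Der_\K(F^+,\Lambda)=T_{Y,y}\otimes\Lambda .
\]
It is an isomorphism, since the Jacobian of $(s(a),f)$ with respect to $(a,z)$ is $\Jac f$ up to a unit. It follows that the $dt(a_i)$ are linearly independent at $y$, so that $t$ is smooth at $y$. It also follows that the $\rv{\xi_i}$ and the $\lv{\xi_i}$ are bases of $T_s$ and $T_t$ at $y$. Thus a neighbourhood of $y$ is a chart, and $x\in X^\circ$.
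\end{proof}

\subsection{Points of higher codimension}

\begin{theorem}\label{thm:purity}
Every irreducible component of $X\setminus X^\circ$ has codimension one.
\end{theorem}

\begin{proof}
Suppose that $x$ is the generic point of a component of codimension at least two. Choose an affine neighbourhood $\Spec A$ of $x$ on which $L$ is free and which meets no other component. Let $\fk p$ be the ideal of $x$, so that $\Spec A\setminus X^\circ=V(\fk p)$. Put
\[
O=\wO_{X,x},\qquad\wJ=\wJ_x=O[[z]] .
\]
Let $P$ be the punctured spectrum of $O$. We regard it as the locus $z=0$ in the punctured spectrum of $\wJ$. Its image in $X$ lies in $X^\circ$. We shall construct a bisubmersion whose source map reaches $x$, which is a contradiction.

\smallskip
\emph{Step 1: $F\subset\Frac\wJ$.}
For nonzero $c\in\fk p$, the open set $\Spec A_c$ lies in $X^\circ$. Lemma \ref{lem:taylor}, applied to $G$, gives
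\[
F\subset\Frac A_c[[z]]\subset\Frac O_c[[z]] .
\]
The formal schemes $\operatorname{Spf}O_c[[z]]$ cover the completion along $P$ of the punctured spectrum of $\wJ$. So each element of $F$ is a meromorphic function on this completion. The ideal $(z)$ has $r$ generators, and $r=\dim\wJ-\dim O\leq\dim\wJ-2$. The claim follows from \ref{F:faltings}.

\smallskip
\emph{Step 2: the Maurer-Cartan forms are regular on $\wJ$.}
Let $\omega_1,\dots,\omega_r\in\Omega_{F/s(K)}$ be the basis dual to $\rv{\xi_1},\dots,\rv{\xi_r}$. Thus $\theta=\sum_j\omega_j\otimes t^*\xi_j$. Let $M=\Omega_{\wJ/s(A)}$ be the module of ordinary, uncompleted K\"ahler differentials. It is flat over $\wJ$, by \ref{F:popescu} and \S\ref{ssec:jets}. By Step 1, each $\omega_j$ defines an element of $M\otimes\Frac\wJ$. We claim that this element lies in $M$.

First let $\fk u\in P$, with image $x'\in X^\circ$. Let $R$ be the local ring of $\wJ$ at $\fk u$. It is excellent and normal, and its completion is $\widehat{O_{\fk u}}[[z]]$. This completion contains $\wJ_{x'}$. Let $\Spec C$ be a connected affine \'etale neighbourhood of $e(x')$ in $G$, with the same residue field, which $s$ and $t$ map into $\Spec A$. Then $C\subset\wJ_{x'}\subset\widehat R$.

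The elements of $C$ are algebraic over $F$, and $F\subset\Frac R$ by Step 1. Hence $C\subset R^h$ by \ref{F:hensel}. Since $\omega_j\in\Omega_{C/s(A)}$, we get
\[
\omega_j\in\Omega_{R^h/s(A)}=M\otimes_{\wJ}R^h .
\]
As $R^h$ is faithfully flat over $R$, this gives $\omega_j\in M_{\fk u}$.

Now let $\fk q$ be a prime of height one of $\wJ$. Then
\[
\dim\wJ/(\fk q,z)\geq\dim\wJ-1-r=\dim O-1\geq1 .
\]
So $\fk q$ is contained in some $\fk u\in P$, and therefore $\omega_j\in M_{\fk q}$. Write $\omega_j=\mu/b$ with $\mu\in M$ and $0\neq b\in\wJ$. Since $\wJ$ is normal, $\wJ/b$ embeds in the finite product of the rings $\wJ_{\fk q}/b$, for $\fk q$ of height one containing $b$. Tensoring with the flat module $M$ preserves this injection. Hence $\mu\in bM$, as claimed.

The homomorphism $t$ is regular as well. So the same argument shows that the basis $\omega'_1,\dots,\omega'_r\in\Omega_{F/t(K)}$ dual to the $\lv{\xi_i}$ lies in $\Omega_{\wJ/t(A)}$.

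\smallskip
\emph{Step 3: descent to a scheme of finite type.}
Choose a finitely generated subalgebra $B_0\subset\wJ$ that contains $s(A)$ and $t(A)$ and whose fraction field contains $F$. Choose $0\neq b\in B_0$ such that $b\omega_j$ and $b\omega'_j$ are represented by elements $\mu_j\in\Omega_{B_0/s(A)}$ and $\mu'_j\in\Omega_{B_0/t(A)}$.

By \ref{F:popescu}, $\wJ$ is a filtered colimit of algebras smooth over $s(A)$. K\"ahler differentials commute with filtered colimits. By Step 2, there is therefore a factorization $B_0\to B\to\wJ$, with $B$ smooth over $s(A)$, such that $\mu_j$ is divisible by $b$ in $\Omega_{B/s(A)}$ and $\mu'_j$ is divisible by $b$ in $\Omega_{B/t(A)}$, for all $j$. Passing to a connected component, we may assume that $B$ is a domain.

Put $W=\Spec B$. The map $B_0\to B$ is injective, so $F\subset\K(W)$. This defines a dominant rational map $\phi\colon W\dashrightarrow\Gamma$ compatible with $s$ and $t$. The forms $\theta$ and $\theta'$ are regular on $W$. Let $w\in W$ be the image of the closed point of $\Spec\wJ$. Then $s(w)=t(w)=x$, and $w$ has the same residue field as $x$.

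We check that $t$ is smooth at $w$. The composite $\varepsilon\colon\wO_{W,w}\to\wJ\to\wJ/(z)=O$ is a retraction of both $s$ and $t$. Since $s$ is smooth, it identifies $\wO_{W,w}$ with $O[[y]]$, where the variables $y$ generate $\ker\varepsilon$. The endomorphism $\sum c_\alpha y^\alpha\mapsto\sum t(c_\alpha)y^\alpha$ is the identity on the graded ring of $(y)$. So it is an automorphism, and it carries $s$ to $t$. Hence $t$ is smooth at $w$.

Finally, composing $B\to\wJ$ with the derivation $\rv{\xi_i}$ of $\wJ$ gives a linear map $\Omega_{B/s(A)}\to\wJ$. It sends $\mu_j$ to $b\,\delta_{ij}$, and hence $\omega_j$ to $\delta_{ij}$. So the $\omega_j$ are linearly independent at $w$, which says that $\theta$ is surjective at $w$. The derivations $\lv{\xi_i}$ show the same for $\theta'$.

A neighbourhood of $w$ is therefore a bisubmersion. This gives $x\in X^\circ$, the desired contradiction.
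\end{proof}

\subsection{The integrability criterion and the extension theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:codim1} and Theorem \ref{thm:purity}, $X\setminus X^\circ$ is the union of the prime divisors with nonzero defect. There are finitely many, since $X^\circ$ contains $V$. The assertion on models now follows from Theorem \ref{thm:model}. If $L$ is integrable, the source-connected part of an integration is a generic integration and is its own model over $X$. So all its defects vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) Take for $\Gamma$ a source-connected integration of $L|_U$. Every prime divisor meets $U$, so Theorem \ref{thm:A} applies.

(ii) The condition is clearly necessary. Conversely, let $\Gamma$ be the given groupoid, and let $L$ be a vector bundle extending $\Lie(\Gamma)$. The bracket and the anchor extend to $L$ because $X$ is normal. As in (i), we have $X^\circ=X$.

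The morphism $\Gamma\to G|_U$ of Theorem \ref{thm:model} is \'etale, birational and separated. Its diagonal is thus open, closed and dense, so the morphism is an open immersion. Its image is an open subgroupoid containing the units. By \eqref{eq:division} the image is all of $G|_U$. On a smooth surface, the direct image of a vector bundle on $U$ is reflexive, and hence locally free.

(iii) Let $\Gamma$ be any generic integration. After shrinking $V$, its isotropy is a smooth group space with Lie algebra $\ker\rho$. Conjugation gives a representation of $\Gamma$ on $\ker\rho$, whose derivative is the bracket. The kernel $Z$ of this representation is a normal subgroup space whose generic Lie algebra is the centre, that is, zero. After shrinking $V$ again, $Z$ is \'etale. So $\Gamma_0=\Gamma/Z$ is a generic integration.

The groupoid $\Gamma_0$ maps by a monomorphism to the groupoid of linear isomorphisms between the fibres of $\ker\rho$. Hence $F_{\Gamma_0}$ is generated by $s(K)$, $t(K)$ and the matrix coefficients of this representation. By \eqref{eq:tau}, their Taylor series depend only on $L$. Thus $F_{\Gamma_0}\subset F_{\Gamma'}$ for \emph{every} generic integration $\Gamma'$.

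Suppose that $L$ has a source-connected integration $\Gamma'$ near the generic point of $D$. Then $\delta_D(\Gamma_0)=\delta_D(\Gamma')=0$, by Lemma \ref{lem:defect}(c) and Proposition \ref{prop:codim1}. If this holds for all $D$, Theorem \ref{thm:A} applies to $\Gamma_0$. The converse is clear.
\end{proof}

\begin{remark}\label{rem:canonical}
The proof shows that, when the generic centre is trivial, the criterion involves no choice: $L$ is integrable if and only if $\Gamma_0$ exists and all its defects vanish. Some hypothesis on the centre is needed in (iii). The extension of the tangent bundle of $\mathbb P^1_{\mathbb C}\times\mathbb P^1_{\mathbb C}$ by $\cO$ with class $(1,\sqrt2)$ is trivial over each standard affine plane. But its group of periods is not discrete, so it is not the Atiyah algebroid of a principal bundle \cite{AM,CF}.
\end{remark}

\section{Integration in the framework of Hopf algebroids}\label{sec:hopf}
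In this section $X=\Spec A$. We first pass from a Hopf algebroid to a smooth groupoid, and then return by means of representations.

\subsection{Smoothening a Hopf algebroid}
Let $(A,\cH)$ be a commutative Hopf algebroid, and put $Q=\ker\varepsilon/(\ker\varepsilon)^2$. We use three facts from \cite[\S5]{AES}. One has $\lL(\cH)=\Hom_A(Q,A)$. The module of differentials of $\cH$ relative to $s$ is $t^*Q$. Finally, $\xi\mapsto\rv\xi$, where $\rv\xi(h)=h_1\,t(\xi(h_2))$, identifies $\lL(\cH)$ with the Lie-Rinehart algebra of invariant derivations.

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(i)}]
Put $H=\Spec\cH$. The module $Q$ is finitely generated, so it is free over a dense principal open subset $V$. The differentials of $s\colon H|_V\to V$ are then locally free. In characteristic zero this makes the generic fibre smooth \cite[Tag 04QN]{Stacks}. After shrinking $V$, the groupoid $H|_V$ is an affine algebraic groupoid integrating $L|_V$.

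Let $\Gamma$ be its connected component containing the unit section. The generic source fibre of $\Gamma$ is connected and has a rational point, so it is geometrically irreducible. Hence $\Gamma\times_{s,t}\Gamma$ is irreducible, and $\Gamma$ is a subgroupoid. It is an affine generic integration.

Formula \eqref{eq:tau} makes sense for $H$ over all of $X$. It gives compatible algebra maps $\tau\colon\cH\to\wJ_x$ for all $x$, and $F=\Frac\tau(\cH)$. In particular $F\subset\Frac\wJ_x$. If $x$ has codimension one, the map $Q_x\to Q_x^{**}=L_x^*$ is surjective, because $\cO_{X,x}$ is a discrete valuation ring. So there are $h_1,\dots,h_r\in\ker\varepsilon$ such that $\det(\xi_i(h_j))$ is a unit at $x$. This determinant is the constant term of $\Jac\tau(h)$. All defects therefore vanish.

Let $G$ be the model of Theorem \ref{thm:model}, which is defined over $X$ by Theorem \ref{thm:A}. Each $\tau(h)$ lies in $F\cap\wJ_x$ for every $x$, so it is regular on $G$ along the unit section. As $\cH$ is finitely generated, all the $\tau(h)$ are regular on one open neighbourhood $N$ of $e(X)$.

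By the formulas for the comultiplication and the antipode, the pullback of $\tau(h)$ under \eqref{eq:division} is a finite sum of products $\tau(h')\otimes\tau(h'')$. It is thus regular. Since \eqref{eq:division} is faithfully flat, $\tau(h)$ is regular on $G$. We obtain a morphism $G\to H$. It is multiplicative, because it is so generically and $H$ is separated. By construction it preserves the units and induces the given isomorphism $L\cong\lL(\cH)$.
\end{proof}

\subsection{Linear Hopf algebroids}
From now on in this section, $A$ is regular. For a finitely generated projective module $E$, let $\GL(E)\rightrightarrows X$ be the affine algebraic groupoid of linear isomorphisms between the fibres of $E$. Its Lie algebroid is the Atiyah algebroid $\At(E)$ of first-order operators on $E$ with scalar symbol. A \emph{representation} of $G$ on $E$ is a morphism of groupoids $G\to\GL(E)$ over $X$. We call $\cH$ \emph{linear} if $\Spec\cH$ is a closed subgroupoid of some $\GL(E)$. A linear Hopf algebroid is finitely generated.

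For an algebraic groupoid $G$, we view $\cO(G)$ as an $A$-module through $t$. It is a $G$-equivariant module under left translation, $(g\cdot h)(g')=h(g^{-1}g')$, and a section $\xi$ of $\Lie(G)$ acts on it by $\rv\xi$. The next proof adapts Chevalley's description of a subgroup as the stabilizer of a line.

\begin{proposition}\label{prop:linear}
Let $A$ be regular, of any dimension. The following assertions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L\cong\lL(\cH)$ for a linear Hopf algebroid $\cH$.
\item $L$ has an integration $G$ with a representation $E$ such that $L\to\At(E)$ is injective on the fibres at all points of codimension at most one.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a). Theorem \ref{thm:C}(i) gives $G\to\Spec\cH\subset\GL(E)$. The map $\At(E)^*\to Q$ is surjective, and $Q\to L^*$ is surjective in codimension at most one. This gives (b).

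Assume (b). We may take $G$ source-connected. The hypothesis implies that $L$ is a saturated submodule of $\At(E)$. Put $\cP=\cO(\GL(E))$, and let $I$ be the kernel of $\cP\to\cO(G)$. The field $F_G$ is finite over $\Frac(\cP/I)$, since $G\to\GL(E)$ is generically unramified.

As an algebra over $t(A)$, the ring $\cP$ is generated by the invariant functions $s(a)$ and by the matrix coefficients of $E$ and $E^*$. So it is an equivariant quotient of the symmetric algebra of a finite direct sum of copies of $A$, $E$ and $E^*$. Truncating this symmetric algebra, we find a projective representation $N$ of $\GL(E)$ and an equivariant map $N\to\cP$ whose image contains generators of $I$.

Let $N'$ be the kernel of $N\to\cP/I$. It is a saturated submodule, say of rank $q$. Let $\ell$ be the saturated submodule of $\bigwedge^qN$ with generic fibre $\bigwedge^q(N'\otimes K)$. It is reflexive of rank one, and hence invertible, as $A$ is regular. Write $j\colon\ell\to\bigwedge^qN$ for the inclusion, and define
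\[
H=\big\{(g,\lambda)\in\GL(E)\times_{X\times X}\GL(\ell)\ \big|\ j\circ\lambda=g\circ j\big\}.
\]
This is a closed subgroupoid of $\GL(E\oplus\ell)$. Differentiating the defining equation shows that $\lL(\cO(H))$ consists of the operators $\eta\in\At(E)$ that preserve $\ell$. By saturation, these are the operators that preserve $N'$. The module $L$ preserves $I$, so $L\subset\lL(\cO(H))$.

Conversely, suppose that $\eta$ preserves $N'$. The image of $N'$ generates $I$, so the derivation $\rv\eta$ of $\cP$ preserves $I$. It thus induces a derivation of $\Frac(\cP/I)$ over $s(K)$, which extends to $F_G$. There it is an $F_G$-linear combination of the $\rv{\xi_i}$. Since $\Der_{s(A)}(\cP,F_G)=\At(E)\otimes_{A,t}F_G$, this says that $\eta\otimes1$ lies in $L\otimes_{A,t}F_G$. Therefore $\eta\in(L\otimes K)\cap\At(E)=L$.
\end{proof}

\subsection{Curves and surfaces}

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(ii)}]
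One implication is part (i). For the other, let $\Gamma$ be an affine generic integration with vanishing defects. We may assume that its base is $V=\Spec A_c$. Let $G$ be its source-connected model over $X$. We verify condition (b) of Proposition \ref{prop:linear}.

The last step in the proof of (i), applied to the Hopf algebroid $(A_c,\cO(\Gamma))$, gives
\[
\cO(\Gamma)\subset\cO(G|_V)=\cO(G)[1/s(c)t(c)] .
\]
Hence $\Frac\cO(G)=F$.

Let $D$ be a prime divisor with generic point $x$, and use the notation of \S\ref{ssec:defect}. The divisor $s^{-1}(D)$ is integral, and $v$ is the order of vanishing along it. If $h\in\cO(G)$ and $v(h)=p$, then $h/s(\pi)^p$ is regular over a neighbourhood of $x$. So $s(c')h/s(\pi)^p\in\cO(G)$ for some $c'\in A$ that is a unit at $x$. It follows that $F^+$ is a localization of $\cO(G)$. Since $\delta_D(\Gamma)=0$, there are $h_1,\dots,h_r\in\cO(G)$ such that $\Jac h$ does not vanish identically on $s^{-1}(D)$.

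Any $r$-tuple in $\cO(G)$ with nonzero Jacobian already serves for all but finitely many $D$. So there is a finite set $\Sigma\subset\cO(G)$ with the following property. For each $x$ of codimension at most one, the differentials of the elements of $\Sigma$ span $T_s^*$ at some point $g$ with $s(g)=x$.

A quasi-coherent sheaf on the Noetherian stack $[X/G]$ is the union of its coherent subsheaves (\cite[Proposition 15.4]{LMB}; see also \cite{Stacks}). Hence $\Sigma$ lies in a finitely generated equivariant submodule $E\subset\cO(G)$. Its reflexive hull is again equivariant, and it is still contained in $\cO(G)$ because $G$ is normal and $t$ is flat. We may thus assume that $E$ is reflexive. As $A$ is regular of dimension at most two, $E$ is then projective.

For $h\in E$, the value $h(g)$ is the value of $g^{-1}\cdot h$ at the unit. So $h$ is the pullback of a function on $\GL(E)$. Therefore $G\to\GL(E)$ is unramified at each of the points $g$ found above. The kernel of its differential lies in $T_t$, and left translation by $g$ identifies the kernel at $e(s(g))$ with the kernel at $g$. Hence the morphism is unramified at $e(x)$ for every $x$ of codimension at most one. This is condition (b).
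\end{proof}

\section{Applications and examples}\label{sec:applications}
We now compute the defect for Lie algebroids of vector fields, and give two examples that delimit the main results.

\subsection{Foliations and free divisors}

\begin{lemma}\label{lem:orbits}
Let $G$ be an algebraic groupoid over a variety $Z$. The image of the anchor of $\Lie(G)$ is generically an algebraically integrable foliation.
\end{lemma}

\begin{proof}
The stack $[Z/G]$ is reduced and has quasi-compact inertia. So a dense open substack is a gerbe over an algebraic space $B$ \cite[Tag 06RC]{Stacks}. After shrinking $Z$ and $B$, we have a smooth morphism of varieties $Z\to B$, and $G\to Z\times_BZ$ is faithfully flat. Its fibres are torsors under algebraic groups, so it is smooth in characteristic zero. The image of the anchor is therefore $T_{Z/B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $D$ be a prime divisor with generic point $x$, and let $O$, $\pi$ and $\kappa$ be as in \S\ref{ssec:defect}. The module $\cF_x$ is a direct summand of the free module $T_{X,x}$, and by hypothesis $\pi\cF_x\subset L_x\subset\cF_x$. Put $\cE=L_x/\pi\cF_x\subset T_{X,x}\otimes\kappa$ and $q=\dim_\kappa\cE$. Then $\cF_x/L_x$ has length $r-q$.

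Suppose $q<r$, that is, $D$ is one of the $D_i$. For $\xi\in L_x$ and $\eta\in\cF_x$ we have
\[
\xi(\pi)\eta=[\xi,\pi\eta]-\pi[\xi,\eta]\in L_x .
\]
Taking $\eta\notin L_x$ shows that $\xi(\pi)\in\pi O$. So $L$ preserves the ideal $\mathcal I$ of $D$, and $\cE$ is the foliation it induces on $D$.

Assume that $L$ has an integration $G$, which we take source-connected. Then $\cF$ is algebraically integrable by Lemma \ref{lem:orbits}. Let $D=D_i$. By \eqref{eq:jets}, the Taylor coefficients of $t(a)$ lie in $\mathcal I$ for all $a\in\mathcal I$. So $t^*\mathcal I$ vanishes on the integral space $s^{-1}(D)$. Applying the inverse gives $s^{-1}(D)=t^{-1}(D)$. This is an algebraic groupoid over $D$ integrating $L|_D$, and Lemma \ref{lem:orbits} shows that $\cE$ is algebraically integrable.

Conversely, assume that $\cF$ and the induced foliations are algebraically integrable. The field of first integrals of $\cF$ is algebraically closed in $K$. So there is a smooth morphism $V\to B$, on a dense open subset $V$, with geometrically irreducible generic fibre and with $T_{V/B}=L|_V$. Take $\Gamma=V\times_BV$. Its function field is generated by $s(K)$ and $t(K)$, so it lies in $\Frac\wJ_x$ for all $x$.

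We show that $\delta_D(\Gamma)=0$ for every $D$. If $q<r$, the annihilator of $\cE$ in $\Omega_{X,x}\otimes\kappa$ is spanned by $d\pi$ and by the differentials of lifts of first integrals of $\cE$. In all cases we can thus choose $b_1,\dots,b_r\in O$, whose differentials form a basis of $\cF_x^*$, such that $L_x(b_j)\subset\pi O$ for $j>q$. Put
\[
f_j=t(b_j)\quad(j\leq q),\qquad f_j=\frac{t(b_j)-s(b_j)}{s(\pi)}\quad(j>q).
\]
These are elements of $F$. They lie in $O[[z]]$ by \eqref{eq:jets}, because $\pi O$ is stable under $L_x$ when $q<r$. The constant term of $\Jac f$ is $\pi^{q-r}\det(\xi_i(b_j))$. This is a unit, as the valuation of the determinant is the length $r-q$ of $\cF_x/L_x$. So $\delta_D(\Gamma)=0$, and Theorem \ref{thm:A} shows that $L$ is integrable.

In case (i) we have $L=\cF$ and there are no $D_i$. In case (ii) we have $\cF=T_X$, and the foliation induced on each component of $D$ is its whole tangent sheaf.
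\end{proof}

In case (i), all leaves are orbits of an algebraic groupoid, including those inside the singular locus of the foliation. They are therefore locally closed for the Zariski topology, and their isotropy Lie algebras are algebraic.

\subsection{Two examples}

\begin{example}[An obstruction that the orbits do not detect]\label{ex:log}
Let $X=\Spec\K[\pi,a^{\pm1},b]$, let $D$ be the divisor $\pi=0$, and let $L\subset T_X$ be spanned by
\[
\xi_1=\pi^3\partial_\pi,\qquad\xi_2=a\partial_a+\pi\partial_b,\qquad\xi_3=\pi^2\partial_b .
\]
The brackets are $[\xi_1,\xi_2]=\pi\xi_3$, $[\xi_1,\xi_3]=2\pi^2\xi_3$ and $[\xi_2,\xi_3]=0$. Over $X\setminus D$, the pair groupoid $\Gamma_0$ integrates $L$. Over $D$, the restriction of $L$ is integrated by an action of $\mathbb G_a\times\mathbb G_m\times\mathbb G_a$. Consider
\[
f_1=\frac{t(\pi)-\pi}{\pi^3},\qquad f_2=t(a),\qquad f_3=\frac{t(b)-b}{\pi}.
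\]
By \eqref{eq:jets} these lie in $\cO(X)[[z]]$, and their residues modulo $\pi$ are $z_1$, $ae^{z_2}$ and $z_2$. The residues are algebraically independent. Moreover $\Jac f=t(\pi^5a)/\pi^4$ has valuation one. So $\delta_D(\Gamma_0)=1$ by Lemma \ref{lem:defect}(b), and $L$ is not integrable by Remark \ref{rem:canonical}. Over $\mathbb C$ it is holomorphically integrable \cite{Debord,LSX}.
\end{example}

\begin{example}[Finite generation is needed in Theorem \ref{thm:C}]\label{ex:infinite}
Let $A=\K[c]$ and $\lambda\in\K\setminus\mathbb Q$. Let $L=A\xi\ltimes A^2$, with zero anchor, where $\xi$ acts on $A^2$ by $\operatorname{diag}(c,\lambda c)$. The line spanned by $\operatorname{diag}(1,\lambda)$ is not an algebraic Lie algebra. So $L\otimes K$ is not the Lie algebra of an algebraic group, and $L$ has no generic integration. Nevertheless $L$ is of the form $\lL(\cH)$. To see this, put
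\[
\mathcal B=K[z,e^{\pm cz},e^{\pm\lambda cz}]\cap A[[z]] .
\]
For each maximal ideal $\fk m$ of $A$, the map $\mathcal B/\fk m\mathcal B\to\K[[z]]$ is injective. Hence $\mathcal B\otimes_A\mathcal B$ is saturated in $A[[z,z']]$, and $\mathcal B$ is a Hopf $A$-algebra with $z$ primitive.

For every $p$ we have $e^{cz}-\sum_{i<p}(cz)^i/i!\in c^p\mathcal B$. So each $d\in\lL(\mathcal B)$ satisfies $d(e^{cz})\equiv c\,d(z)$ modulo all powers of $c$. This forces $d(e^{cz})=c\,d(z)$, and likewise $d(e^{\lambda cz})=\lambda c\,d(z)$. Thus $\lL(\mathcal B)=A\,\partial_z$. Let $\Spec\cH$ be the semidirect product of $\Spec\mathcal B$ with $\mathbb G_a^2$, for the action given by the characters $e^{cz}$ and $e^{\lambda cz}$. Then $\lL(\cH)\cong L$.
\end{example}

\end{document}
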